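\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\title{Generators of algebras over rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\oo}{\mathfrak o}
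\newcommand{\OO}{\mathcal O}

\begin{document}

\begin{abstract}
Consider an associative algebra $A$ over the ring of integers $R$ of a number field, finitely generated as an $R$-module. We prove that the smallest number of algebra generators of $A$ is computable. No semisimplicity or freeness is assumed. The proof rests on an exact local-global principle: $A$ has $k$ generators if and only if all its completions have generating $k$-tuples at which an explicit map, generalizing the index form, takes one and the same rational value with prescribed signs. We also show that the number of generators ceases to be computable if associativity is dropped, or if $R$ is replaced by a polynomial ring over $\Z$ in sufficiently many variables.

\vspace{4mm} \noindent {\bf Mathematics Subject Classification (2020).} Primary 16H10, 16S15, 16Z05. Secondary 11R52, 11U05, 14G12.

\vspace{3mm} \noindent {\bf Keywords:} smallest number of generators, index form, strong approximation, decidability.
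\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Dedekind discovered that the integers of a number field need not be generated, as a ring, by a single element. Pleasants \cite{pl}, answering a question of Browkin, expressed the number of generators needed in terms of local data, except that his formula cannot tell one generator from two. The remaining case amounts to the index form equation, which Gy\H{o}ry \cite{gy} solved effectively.

Kravchenko, Mazur and Petrenko \cite{kmp1,kmp2} took up the same problem for an arbitrary algebra $A$ over the ring of integers $R$ of a number field $K$, with $A$ finitely generated as an $R$-module. Let $r(A,R)$ be the smallest number of generators of $A$, and let $h$ be the largest of the corresponding numbers for the finite algebras $A/\p A$. Extending a theorem of Lenstra, they showed that $r(A,R)$ is $h$ or $h+1$, and that it is $h$ when $A\otimes_RK$ needs fewer than $h$ generators. For maximal orders they computed $h$ and removed the ambiguity in many cases. Later work has extended the upper bound to base rings of higher dimension \cite{fr,frw} and has produced generators of prescribed norms for quaternion orders \cite{egi}. To our knowledge, no method has been available for deciding between $h$ and $h+1$ in general.

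We settle this for every associative $A$. Theorem~\ref{localglobal} gives a necessary and sufficient condition for $A$ to have $k$ generators, and Theorem~\ref{algorithm} shows that \emph{$r(A,R)$ is computable}. In particular, one can compute the smallest number of generators of any associative ring with finitely generated additive group. Theorems~\ref{nonass} and~\ref{base} show that this is impossible for non-associative rings, and also for finite commutative associative algebras over $\Z[t_1,\ldots,t_n]$ with $n$ large.

Two of our tools come from group theory. We test generation by means of derivations into simple modules, in the spirit of Gasch\"utz \cite{gas}. Our algorithm runs a search for generators alongside a search for a finite obstruction. For polycyclic groups this is noted in \cite{kn} to work when finite quotients detect the number of generators. Finite quotients do not suffice for algebras, and our task is to find all the further obstructions. Most of them are determinants or commutators. There is one more, which lies in a totally definite quaternion algebra and is not detected by reduced norms (Example~\ref{eleven}).

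In Section 2 we describe the variety of generating tuples over $K$ and define the index map, which collects these obstructions. Section 3 recalls strong approximation and applies it where the classical theorems suffice. They do not suffice for totally definite quaternion algebras, which we treat in Section 4 by a mixing argument. The two main theorems are proved in Section 5, and the undecidability results in Section 6.

\section{Generators of finite dimensional algebras over number fields}
Algebras are associative and unital unless we say otherwise. Fix a number field $K$ and an integer $k\geq1$. We regard finite dimensional $K$-vector spaces as affine spaces over $K$, and groups such as $D^\times$ or $\SL_n(D)$, for a semisimple $K$-algebra $D$, as $K$-varieties. The reduced norm to the center is written $\Nrd$. By a {\bf fibration} we mean a smooth surjective morphism with geometrically integral fibers. Fibrations are stable under composition and base change.

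Let $B$ be a finite dimensional $K$-algebra with radical $J$. Put $S=B/J$ and $N=J/J^2$. By the Wedderburn--Malcev theorem we may write $B/J^2=S\oplus N$. Let $U(B)\subseteq B^k$ be the open subvariety whose points over a field $K'\supseteq K$ are the $k$-tuples generating the $K'$-algebra $B\otimes K'$. \emph{In Sections 2--4 we assume that $U(B)$ is non-empty.}

The letter $V$ will run through the finitely many simple $S$-bimodules, that is, simple $S\otimes_KS^{\rm op}$-modules. Let $D_V$ be the division algebra of endomorphisms of $V$, acting on the right, and let $E_V$ be its center. A $K$-linear derivation $B\to V$ vanishes on $J^2$, is inner on $S$, and is a bimodule map on $N$. Thus
\[\Der(B,V)=\Der(S,V)\oplus\Hom(N,V).\]
For $x=(x_1,\ldots,x_k)\in B^k$ we have the $D_V$-linear map
\[\Theta_V(x):\Der(B,V)\longrightarrow V^k,\qquad d\longmapsto(dx_1,\ldots,dx_k).\]

\begin{lemma}\label{criterion}
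Let $K'\supseteq K$ be a field. A $k$-tuple $x$ generates $B\otimes K'$ if and only if its image $s$ generates $S\otimes K'$ and all the maps $\Theta_V(x)$ are injective.
\end{lemma}
\begin{proof}
The conditions are necessary, since a derivation which vanishes on generators is zero. For the converse we may assume that $J^2=0$, by \cite[Corollary 2.6]{kmp2}. Let $H$ be the subalgebra generated by $x$, and put $N'=N\otimes K'$. Then $H+N'=B\otimes K'$, so $H\cap N'$ is a sub-bimodule of $N'$. If $H$ is proper, then $N'/(H\cap N')$ has a simple quotient $V'$. Sending $h+n$ to the class of $n$, for $h\in H$ and $n\in N'$, defines a non-zero derivation into $V'$ which vanishes on $x$. Since $V'$ embeds in some $V\otimes K'$, the map $\Theta_V(x)$ is not injective.
\end{proof}

The bimodule $N$ is semisimple, so giving an element of $N^k$ is the same as giving a $D_V$-linear map $\Hom(N,V)\to V^k$ for each $V$. Say that $\Theta_V$ {\bf lies over} $s\in U(S)$ if it is an injective $D_V$-linear map $\Der(B,V)\to V^k$ whose restriction to $\Der(S,V)$ is evaluation at $s$. Lemma~\ref{criterion} yields an isomorphism of varieties
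\begin{equation}\label{structure}
U(B)\cong (J^2)^k\times\{(s,(\Theta_V)_V):\ s\in U(S),\ \text{each $\Theta_V$ lies over $s$}\}.
\end{equation}
Taking dimensions over $D_V$, put
\begin{equation}\label{nv}
m_V=\dim\Hom(N,V),\qquad n_V=k\dim V-\dim\Der(S,V)\geq(k-1)\dim V.
\end{equation}
Then $m_V\leq n_V$, since $U(B)\neq\emptyset$. We call $V$ {\bf critical} if $m_V=n_V$. In that case we fix bases, so that $\Theta_V(x)$ is a square matrix over $D_V$, and set
\[\delta_V(x)=\Nrd\Theta_V(x)\in E_V.\]

We turn to $U(S)$. If $k=2$, let $Q$ be the product of the simple factors of $S$ which have dimension $4$ over their center. If $k\neq2$, let $Q=0$. Write $S=Q\times S'$ and let $L$ be the center of $Q$. Let $W$ be the variety of units of $Q$ of reduced trace zero. It is a point if $Q=0$.

\begin{lemma}\label{semisimple}
Let $k\geq2$.
\begin{enumerate}[\rm (i)]
\item $U(S)=U(Q)\times U(S')$, and the complement of $U(S')$ in $(S')^k$ has codimension at least $2$.
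\item If $k=2$, then the commutator is a fibration $U(Q)\to W$. Its fiber over $w\in W(K)$ is isomorphic to an open subset of $\SL_2(L)\times L^2$ which contains $\SL_2(L)\times U(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $\overline K$, a tuple generates a product of matrix algebras if and only if each of its components is irreducible and no two components are conjugate. This follows from Burnside's theorem and \cite[Theorem 2.2 and Proposition 5.4]{kmp2}. In $\M_n$, having an invariant subspace of dimension $d$ is a condition of codimension at least $(k-1)d(n-d)$. For $0<d<n$ this is at least $2$ unless $k=n=2$. Conjugacy of two components is a condition of codimension at least $kn^2-(n^2-1)\geq2$. This proves (i).

On the trace zero elements of a quaternion algebra, the commutator is twice the vector product for the norm form. A pair in $\M_2(\overline K)$ with invertible commutator has no common eigenvector, so it generates. If the commutator is singular, then it lies in the span of the trace zero parts of the pair, and this span together with $1$ gives a proper subalgebra. So the commutator maps $U(Q)$ to $W$. It is smooth there, because the vector product is a submersion at independent pairs.

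The trace zero pairs with commutator $w$ are the bases of the $L$-module $w^\perp$ of rank $2$ which have a prescribed determinant. They form a trivial $\SL_2(L)$-torsor. If we add to such a pair a pair of scalars from $U(L)$, then different geometric components have different pairs of traces, so the result generates $Q$. This description holds over every extension of $K$, and (ii) follows.
\end{proof}

We write $Y_w$ for the fiber of $U(S)\to W$ over $w$.

One kind of bimodule needs separate attention. Suppose that $k=2$. Let $C$ be a simple factor of $Q$ with center $L_C$, let $F$ be a commutative simple factor of $S$, and let $E$ be a field factor of $L_C\otimes_KF$. Assume that $D=C\otimes_{L_C}E$ is totally definite, that is, $E$ is totally real and $D$ ramifies at all its real places. Let $\sigma:S\to C\to D$ and $\tau:S\to F\to E$ be the natural maps. There are two simple bimodules $D^+$ and $D^-$ with underlying space $D$, given respectively by
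\[a\cdot v\cdot b=\sigma(a)\tau(b)v\qquad\text{and}\qquad a\cdot v\cdot b=\tau(a)\overline{\sigma(b)}v,\]
where the bar is quaternion conjugation. In both cases the endomorphisms are the right multiplications. A critical bimodule of the form $D^\pm$ will be called {\bf exceptional}.

For exceptional $V$ we have $m_V=n_V=1$. We use the standard basis of $V^2=D^2$, and we take $a\mapsto a\cdot1-1\cdot a$ as the first basis vector of $\Der(B,V)$. For $s=(s_1,s_2)\in U(S)$ put
\begin{equation}\label{xieta}
\xi=\sigma(s_1)-\tau(s_1),\qquad\eta=\sigma(s_2)-\tau(s_2),\qquad\omega=\xi\eta-\eta\xi.
\end{equation}
The unit $\omega$ anticommutes with the trace zero parts of $\xi$ and $\eta$, so $\omega^{-1}\bar\xi\omega=\xi$ and $\omega^{-1}\bar\eta\omega=\eta$. Define
\[g^+=\Theta_{D^+}(x),\qquad g^-=-\omega^{-1}\Theta_{D^-}(x)\,\omega\]
whenever the bimodule in question is critical. Each of these matrices has first column $(\xi,\eta)$, and $\Nrd g^\pm=\delta_{D^\pm}(x)$. If both $D^+$ and $D^-$ are critical, it follows that
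\begin{equation}\label{rho}
(g^+)^{-1}g^-=\begin{pmatrix}1&*\\0&\rho_D(x)\end{pmatrix}
\end{equation}
for a morphism $\rho_D:U(B)\to D^\times$.

\begin{definition}\label{index}
The {\bf index map} $\delta$ on $U(B)$ has the following components:
\begin{itemize}
\item the commutator $U(B)\to W$, if $Q\neq0$;
\item the map $\delta_V:U(B)\to E_V^\times$ for each critical $V$, except that $\delta_{D^-}$ is replaced by $\rho_D:U(B)\to D^\times$ whenever both $D^+$ and $D^-$ are exceptional.
\end{itemize}
Let $T$ be the product of the targets of these maps. Let $T^+$ be the set of points of $T(K)$ whose coordinate in each factor $E_V^\times$ is positive at all real places of $E_V$ which ramify in $D_V$.
\end{definition}

When $k=1$, the algebra $B$ is commutative and each $V$ is a field factor of $S\otimes_KS$. If $V$ is a factor of the bimodule $S$, then $\delta_V(x)$, when defined, is a coordinate of the $N$-component of $x$. Every other $V$ has $n_V=0$, so it is critical, and in the obvious bases $\delta_V(x)$ is the image of $s\otimes1-1\otimes s$ in $V$. These differences of conjugates are the linear factors of the classical index form. They are all invertible exactly when $s$ generates $S$. Thus $\delta$ is linear, and $U(B)$ is the locus where all its components are invertible. \emph{For $k=1$ we replace $T$ by the image of $\delta$.} Then $\delta$ is a trivial bundle of affine spaces over $T$.

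\begin{proposition}\label{fibration}
The map $\delta:U(B)\to T$ is a fibration.
\end{proposition}
\begin{proof}
We may assume that $k\geq2$. Whenever $\rho_D$ is defined, use the second column of (\ref{rho}) as a coordinate in place of $\Theta_{D^-}$. By (\ref{structure}),
\begin{equation}\label{product}
U(B)\cong(\text{an affine space})\times\prod D^\times\times U',
\end{equation}
where the projections to the factors $D^\times$ are the maps $\rho_D$, and $U'$ is the variety of tuples $(s,(\Theta_V))$ with the corresponding bimodules $D^-$ omitted.

Locally on $U(S)$, and in particular near any given $K$-point, we can choose a fixed $D_V$-subspace of $V^k$ complementary to the image of $\Der(S,V)$. Relative to this decomposition, the maps lying over $s$ are the block matrices
\begin{equation}\label{block}
\begin{pmatrix}1&*\\0&Z\end{pmatrix},
\end{equation}
where $*$ is arbitrary and $Z$ is an injective $n_V\times m_V$ matrix over $D_V$. For critical $V$ we have $\delta_V=c_V(s)\Nrd Z$, where $c_V(s)$ is the reduced norm of a change of basis. Since $\Nrd:\GL_n(D_V)\to E_V^\times$ is a fibration for $n\geq1$, so is $U'\to U(S)\times\prod E_V^\times$. Lemma~\ref{semisimple} completes the proof.
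\end{proof}

\section{Strong approximation}
Let $R$ be the ring of integers of $K$. We write $R_\p$ and $K_\p$ for the completions at a maximal ideal $\p$, and $\A$ for the ring of finite adeles of $K$. A $K$-variety $X$ has {\bf strong approximation} if $X(K)$ is dense in $X(\A)$. We use the following known results.

\begin{enumerate}[\rm (S1)]
\item An open subset of an affine space has strong approximation if its complement has codimension at least $2$ \cite[Lemma 2.1]{wei}.
\item Let $D$ be a central simple algebra over a finite extension $E$ of $K$. Then $\SL_n(D)$ has strong approximation, unless $n=1$ and $D$ is a totally definite quaternion algebra \cite[Theorem 7.12]{pr}. For every $n\geq1$, the group $\Nrd\GL_n(D)$ consists of the elements of $E^\times$ which are positive at the real places ramified in $D$. Over a non-archimedean local field the reduced norm is surjective \cite[\S33]{reiner}.
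\item A fibration $X\to Y$ induces an open map $X(\A)\to Y(\A)$, and for any integral models the map $X(R_\p)\to Y(R_\p)$ is onto for almost all $\p$. See \cite[Theorem 4.5]{conrad} and its proof.
\end{enumerate}
By (S3), if the base of a fibration and its fibers over $K$-points have strong approximation, then so does the total space.

\begin{lemma}\label{Yw}
If $k\geq2$ and $w\in W(K)$, then $Y_w$ has strong approximation.
\end{lemma}
\begin{proof}
By Lemma~\ref{semisimple}(i) and (S1), the factor $U(S')$ has strong approximation. By Lemma~\ref{semisimple}(ii), the other factor admits a fibration to $\SL_2(L)$ whose fibers are open subsets of $L^2$ containing $U(L)$. The complement of $U(L)$ has codimension at least $2$, by Lemma~\ref{semisimple}(i) applied to $L$. Now use (S1)--(S3).
\end{proof}

\begin{lemma}\label{ordinary}
Let $k\geq2$, let $s\in U(S)(K)$, and suppose that $V$ is not exceptional. If $V$ is not critical, then the variety of maps $\Theta_V$ lying over $s$ has strong approximation. If $V$ is critical and $t\in\Nrd(D_V^\times)$, then the same holds for its subvariety given by $\Nrd\Theta_V=t$.
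\end{lemma}
\begin{proof}
Write $D,m,n$ for $D_V,m_V,n_V$. By (\ref{block}) it is enough to consider the variety of matrices $Z$. There is nothing to prove if $m=0$.

If $0<m<n$, then taking the first $m$ columns is a fibration from $\SL_n(D)$ to this variety. It is onto on $K_\p$-points, since local reduced norms are surjective. By (S3) it is onto on $\A$-points. As $n\geq2$, the result follows from (S2).

If $m=n$, the variety is given by $\Nrd Z=t/c_V(s)$. It has a $K$-point, so it is isomorphic to $\SL_n(D)$. We are done by (S2), unless $n=1$ and $D$ is a totally definite quaternion algebra. In that case (\ref{nv}) gives $k=2$ and $\dim_DV=1$. Now $V$ is a module over $S_1\otimes_KS_2^{\rm op}$ for two simple factors $S_1,S_2$ of $S$. This algebra acts through a simple quotient isomorphic to $D$, so the degrees of $S_1$ and $S_2$ over their centers have product $2$. Hence $V$ is one of the bimodules $D^\pm$, contrary to our assumption.
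\end{proof}

\section{Totally definite quaternion algebras}
The conclusion of Lemma~\ref{ordinary} is false for exceptional bimodules. In terms of an order $\OO$ in $D$, a unimodular column $(\xi,\eta)$ defines a stably free module $\OO^2/(\xi,\eta)\OO$, which need not be free. We therefore let $s$ vary. As $\xi$ and $\eta$ are shifted by scalars, these modules form an integral version of the non-free projective module over $D[X,Y]$ found by Ojanguren and Sridharan \cite{os}. We will see that, at a prime where $\eta$ is nearly singular, shifting $\xi$ moves the module along a long unipotent orbit, and that such an orbit meets every class we need.

Write $\nu(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. The first lemma is an instance of the thickening argument of Margulis.

\begin{lemma}\label{mixing}
Let $D$ be a totally definite quaternion algebra over $E\supseteq K$, and let $G=\SL_1(D)$. Let $P$ be a prime of $E$ with $D_P=\M_2(E_P)$. Let $\oo$ be the valuation ring of $E_P$ and $\pi$ a uniformizer. Let $\Gamma=\SL_2(\oo)\times\Gamma'$ be a compact open subgroup of $G(\A)$, where $\Gamma'$ is the part away from $P$. Then there is $l\geq0$ such that for every $\gamma\in G(\A)$ some $b\in\pi^{-l}\oo$ satisfies $\gamma\nu(b)\in G(K)\Gamma$.
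\end{lemma}
\begin{proof}
The space $\mathcal X=G(K)\backslash G(\A)$ is compact and carries an invariant probability measure. The subgroup $\SL_2(E_P)$ is normal in $G(\A)$, and $G(K)\SL_2(E_P)$ is dense by strong approximation away from $P$ \cite[Theorem 7.12]{pr}. So the only $\SL_2(E_P)$-invariant vectors in $L^2(\mathcal X)$ are the constants. By the Howe--Moore theorem \cite{hm}, the matrix coefficients of $\SL_2(E_P)$ on their orthogonal complement vanish at infinity.

Let $I\subseteq\Gamma$ consist of the elements whose $P$-component is $1$ modulo $\pi$, and let $a=\diag(\pi,\pi^{-1})$. There are finitely many $I$-orbits in $\mathcal X$, each of positive measure. Hence there is $j>0$ such that the translate by $a^j$ of any $I$-orbit meets every $I$-orbit. In particular, for every $\gamma$ there is $i\in I$ with $\gamma a^{-j}ia^j\in G(K)I$. Write $i=\nu(b)i'$, where $b\in\pi\oo$ and $i'\in I$ is lower triangular at $P$. Then $a^{-j}i'a^j\in\Gamma$, so $\gamma\nu(\pi^{-2j}b)\in G(K)\Gamma$. We may take $l=2j$.
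\end{proof}

For a $2\times2$ matrix over a quaternion algebra we put
\[\theta(g)=u-\xi\eta^{-1}v\qquad\text{if }g=\begin{pmatrix}\xi&u\\\eta&v\end{pmatrix}\text{ and $\eta$ is invertible}.\]
Then $\Nrd g=\Nrd\eta\cdot\Nrd\theta(g)$ and $\theta(g\diag(1,\gamma))=\theta(g)\gamma$. For a scalar $z$, let $g[z]$ be the matrix obtained from $g$ by replacing $\xi$ with $\xi-z$.

\begin{lemma}\label{shift}
Let $\oo$ and $\pi$ be as above, and let $g=\left(\begin{smallmatrix}\xi&u\\\eta&v\end{smallmatrix}\right)\in\GL_2(\M_2(\oo))$. Suppose that $\xi,\eta$ generate $\M_2(\oo)$, that $\det\eta\neq0$, and that $\eta f\equiv0\pmod{\pi^{l+1}}$ for some $l\geq0$ and some primitive vector $f\in\oo^2$. Then there is $\kappa\in\SL_2(\oo)$ such that for every $b\in\pi^{-l}\oo$ some $z\in\pi\oo$ satisfies
\[\theta(g[z])\in\theta(g)\,\kappa\,\nu(b)\GL_2(\oo).\]
\end{lemma}
\begin{proof}
We have $\theta(g[z])=\theta(g)(1+zM)$, where $M=\theta(g)^{-1}\eta^{-1}v$. Write $g^{-1}=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\epsilon\end{smallmatrix}\right)$. Then
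\[\alpha\xi+\beta\eta=1,\qquad\gamma\xi+\epsilon\eta=0,\qquad\gamma u+\epsilon v=1,\qquad\eta\alpha+v\gamma=0.\]
The last three relations give $\gamma=\theta(g)^{-1}$ and $M=-\gamma\alpha\gamma^{-1}$. So the trace $a$ and the determinant $d$ of $M$ lie in $\oo$.

The first two relations give $\alpha\xi f\equiv f$ and $\gamma\xi f\equiv0$ modulo $\pi^{l+1}$. The vectors $f,\xi f$ form a basis of $\oo^2$, since $\xi$ and $\eta$ have no common eigenvector modulo $\pi$. If $\gamma f\equiv0$ modulo $\pi$, then $\gamma\equiv0$. This would make $\epsilon$ invertible and $\eta\equiv0$, which is impossible. Thus $\gamma f$ is primitive. It follows that $M$ maps $\gamma\xi f\in\pi^{l+1}\oo^2$ to the primitive vector $-\gamma\alpha\xi f$.

Consequently $M=\pi^{-m}M_0$, where $m\geq l+1$ and $M_0$ is integral and non-zero modulo $\pi$. Modulo $\pi$ the matrix $M_0$ is nilpotent, so $\oo^2$ has a basis of the form $M_0f',f'$. In this basis
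\[1+zM=\begin{pmatrix}1+za&z\pi^{-m}\\-z\pi^md&1\end{pmatrix}=\nu(z\pi^{-m})\begin{pmatrix}1+za+z^2d&0\\-z\pi^md&1\end{pmatrix}.\]
For $z\in\pi\oo$ the last factor is in $\GL_2(\oo)$, and $z\pi^{-m}$ takes every value in $\pi^{-l}\oo$. Rescaling the first basis vector by a unit preserves these two facts, and it makes the change of basis an element $\kappa$ of $\SL_2(\oo)$.
\end{proof}

Now let $k=2$. Consider distinct triples $(C_j,F_j,E_j)$, $1\leq j\leq h$, as in Section 2, with totally definite algebras $D_j$. Let $\xi_j,\eta_j$ be the functions of $s$ defined by (\ref{xieta}).

\begin{proposition}\label{exceptional}
Let $w\in W(K)$ and $t_j\in\Nrd(D_j^\times)$. Let $X$ be the variety of tuples $(s,g_1,\ldots,g_h)$, where $s\in Y_w$ and $g_j\in\GL_2(D_j)$ has first column $(\xi_j,\eta_j)$ and reduced norm $t_j$. Then $X$ has strong approximation.
\end{proposition}
\begin{proof}
Fix maximal orders $\mathcal S\subseteq S$ and $\OO_j\subseteq D_j$. Any non-empty open subset of $X(\A)$ contains a product $\Omega=\prod\Omega_\p$ of non-empty compact open sets of the following kind: for $\p$ outside a finite set $\Sigma$, the set $\Omega_\p$ consists of all points such that $s$ generates $\mathcal S_\p$ and $g_j\in\GL_2(\OO_{j,\p})$ for all $j$. We must find a $K$-point in $\Omega$.

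The projection $X\to Y_w$ is a fibration by (\ref{block}). Enlarging $\Sigma$, we may assume the following for $\p\notin\Sigma$. The residue field has odd order, large in terms of $\dim S$. The algebras $S$ and $D_j$ are unramified at $\p$, the maps $\sigma_j$ send $\mathcal S_\p$ into $\OO_{j,\p}$, and $w$ is a unit at $\p$. Finally, by (S3), every point of $Y_w(K_\p)$ which generates $\mathcal S_\p$ lifts to $\Omega_\p$.

The group $G_j=\SL_1(D_j)$ acts on $X$ by $g_j\mapsto g_j\diag(1,\gamma)$. Choose a compact open subgroup $\Gamma_j=\prod_\p\Gamma_{j,\p}$ of $G_j(\A)$ which preserves $\Omega$, with $\Gamma_{j,\p}$ the full norm one group of $\OO_{j,\p}$ for $\p\notin\Sigma$. Choose distinct primes $\p_1,\ldots,\p_h\notin\Sigma$ which split completely in the center of $S$, and hence in every $E_i$. Let $P_j$ be a prime of $E_j$ above $\p_j$. Choose $l$ so that Lemma~\ref{mixing} holds for all the triples $(D_j,P_j,\Gamma_j)$.

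\smallskip
\emph{Step 1. For each $j$ there is a point of $Y_w(K_{\p_j})$ which generates $\mathcal S_{\p_j}$, such that $\eta_j$ is singular at $P_j$, while $\eta_i$ is a unit at $P$ for every other pair $(i,P)$ with $P$ a prime of $E_i$ above $\p_j$.}

Put $\p=\p_j$. The order $\mathcal S_\p$ is a product of matrix rings over $R_\p$. A pair $(i,P)$ determines a factor $\alpha$ of size $2$ and a factor $\beta$ of size $1$. Conversely, $(\alpha,\beta)$ determines $C_i$, $F_i$ and a homomorphism $L_{C_i}\otimes F_i\to K_\p$, so it determines $(i,P)$, because our triples are distinct. The $P$-component of $\eta_i$ is $s_{2,\alpha}-s_{2,\beta}$. Let $(\alpha_0,\beta_0)$ correspond to $(j,P_j)$.

In each factor $\alpha$ of size $2$, the trace zero matrices orthogonal to $w$ form a unimodular binary quadratic lattice. Such a lattice represents every unit. So it has a basis $x_\alpha,y_\alpha$ with $\det y_\alpha=-1$, and after rescaling $x_\alpha$ the commutator of this basis is $w_\alpha$. The eigenvalues of $y_\alpha$ are $\pm1$. Take the pair $(x_\alpha,y_\alpha+c_\alpha)$ in the factor $\alpha$, and the pair $(0,c_\beta)$ in each factor $\beta$ of size $1$. Here $c_{\alpha_0}=1$ and $c_{\beta_0}=0$, and the other scalars are chosen so that no other two of the $c$'s differ by $0$ or $\pm1$ modulo $\p$. In the factors of size at least $3$, take the components of any point of $\Omega_\p$. The components of size at most $2$ are irreducible modulo $\p$, and those of equal size have different traces modulo $\p$. So the resulting pair generates $\mathcal S_\p$, and it has the required properties.

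\smallskip
\emph{Step 2. Choice of rational values for $s$ and $\theta(g_j)$.}

The image of $\Omega$ in $Y_w(\A)$ is open. By Lemma~\ref{Yw} there is a point $(s,\hat g_1,\ldots,\hat g_h)\in\Omega$ such that $s\in Y_w(K)$ and $s$ is congruent modulo $\p_j^{l+1}$ to the pair of Step 1, for each $j$. From now on $\xi_j,\eta_j\in D_j$ denote the values at this $s$. They do not commute, so $\eta_j\in D_j^\times$.

The $P_j$-component of $\hat g_j$ satisfies the hypotheses of Lemma~\ref{shift}. Let $\kappa_j$ be the element given by that lemma. By our assumption on $t_j$, there is $\lambda_j\in D_j^\times$ of reduced norm $t_j/\Nrd\eta_j$. Then $\lambda_j^{-1}\theta(\hat g_j)\kappa_j\in G_j(\A)$. Applying Lemma~\ref{mixing} to this element, we get $b_j$ of valuation at least $-l$ at $P_j$, and $\theta_j\in D_j^\times$, such that
\begin{equation}\label{class}
\theta(\hat g_j)\,\kappa_j\,\nu(b_j)\,\Gamma_j=\theta_j\Gamma_j,\qquad\Nrd\theta_j=t_j/\Nrd\eta_j.
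\end{equation}

\smallskip
\emph{Step 3. Moving the adelic point.}

Let $z_j\in\p_jR_{\p_j}$ correspond to $b_j$ under Lemma~\ref{shift}. Let $\hat z\in\A$ have component $z_j$ at each $\p_j$, and $0$ elsewhere. Let $e$ be the identity of the product of the commutative simple factors of $S$. Replacing $s_1$ by $s_1+ze$, for a scalar $z$, preserves $Y_w$. It replaces every $\xi_i$ by $\xi_i-z$ and leaves $\eta_i$ unchanged.

The matrix $\hat g_i[\hat z]$ differs from $\hat g_i$ only at the primes $\p_j$, where the two are congruent modulo $\p_j$. At these primes, multiply its second column on the right by a unit of $\OO_{i,\p_j}$ so as to restore the reduced norm $t_i$. Call the result $\hat g_i'$. Then
\[((s_1+\hat ze,s_2),\hat g_1',\ldots,\hat g_h')\in\Omega.\]
The elements $\theta(\hat g_i')$ and $\theta(\hat g_i)$ have the same reduced norm. At $P_i$ they are related as in Lemma~\ref{shift}. At the other primes above $\p_1,\ldots,\p_h$ both are units, since $\eta_i$ is a unit there. At all remaining primes they are equal. Hence $\theta(\hat g_i')\in\theta_i\Gamma_i$ by (\ref{class}). Acting by the groups $\Gamma_i$, which preserve $\Omega$, we may assume that $\theta(\hat g_i')=\theta_i$ for all $i$.

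\smallskip
\emph{Step 4. Conclusion.}

Consider the $K$-morphism from the affine space $K\times D_1\times\cdots\times D_h$ to $X$ which sends $(z,v_1,\ldots,v_h)$ to the pair $(s_1+ze,s_2)$ together with the matrices
\[\begin{pmatrix}\xi_i-z&\ \theta_i+(\xi_i-z)\eta_i^{-1}v_i\\\eta_i&v_i\end{pmatrix}.\]
The preimage of $\Omega$ is open in the adelic points of this affine space, and it is non-empty by Step 3. So it contains a $K$-point, whose image is a $K$-point in $\Omega$.
\end{proof}

\section{Algebras over rings of integers}
We first put together the results of the last two sections.

\begin{proposition}\label{fibers}
Suppose that $U(B)\neq\emptyset$. For every $t\in T^+$, the variety $\delta^{-1}(t)$ has strong approximation.
\end{proposition}
\begin{proof}
For $k=1$ it is an affine space. Let $k\geq2$. By (S2), the coordinate of $t$ in each $E_V^\times$ is a reduced norm from $D_V$. By (\ref{product}), the variety $\delta^{-1}(t)$ is the product of an affine space and a fiber $U'_t$ of $U'\to W\times\prod E_V^\times$. Each triple $(C,F,E)$ contributes at most one exceptional bimodule to $U'$. Forgetting the non-exceptional $\Theta_V$ therefore maps $U'_t$ to a variety $X$ as in Proposition~\ref{exceptional}, or to $Y_w$ if there are no exceptional bimodules. This map is a fibration by (\ref{block}). Its base has strong approximation by Proposition~\ref{exceptional} or Lemma~\ref{Yw}, and its fibers over $K$-points have strong approximation by Lemma~\ref{ordinary}.
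\end{proof}

For the rest of this section we use the following notation.
\begin{itemize}
\item $R$ is the ring of integers of the number field $K$.
\item $A$ is an $R$-algebra, finitely generated as an $R$-module, and $B=A\otimes_RK$.
\item $A_\p=A\otimes_RR_\p$ and $\hat A=A\otimes_\Z\hat\Z=\prod_\p A_\p$. A tuple is said to generate $\hat A$ if it generates each $R_\p$-algebra $A_\p$.
\item $\delta$, $T$ and $T^+$ are attached to $B$ and $k$ as in Definition~\ref{index}.
\end{itemize}
A tuple in $A$ generates $A$ if and only if it generates $\hat A$.

\begin{theorem}\label{localglobal}
Suppose that $B$ can be generated by $k$ elements over $K$. Then $A$ can be generated by $k$ elements over $R$ if and only if there is $t\in T^+$ such that, for every maximal ideal $\p$ of $R$, the $R_\p$-algebra $A_\p$ has a generating $k$-tuple $x_\p$ with $\delta(x_\p)=t$.

Moreover, any such family $(x_\p)\in\hat A^k$ is a limit of generating tuples $x$ of $A$ with $\delta(x)=t$.
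\end{theorem}
\begin{proof}
If $x$ generates $A$, then we may take $t=\delta(x)$, which lies in $T^+$ by (S2). Conversely, let $(x_\p)$ be given and let $m\geq1$. Let $\Omega$ be the set of generating tuples of $\hat A$ which are congruent to $(x_\p)$ modulo $m$. Each map $A_\p\to B\otimes K_\p$ is open, and for almost all $\p$ the generating tuples of $A_\p$ are the $R_\p$-points of a fixed model of $U(B)$. So the image of $\Omega$ in $U(B)(\A)$ is open. It meets $\delta^{-1}(t)(\A)$, so by Proposition~\ref{fibers} some $x\in\Omega$ maps to a $K$-point of $\delta^{-1}(t)$.

An element of $\hat A$ whose image in $B\otimes\A$ lies in $B$ belongs to $A$. Indeed, this concerns only the additive group of $A$, and it is clear for cyclic groups. Hence $x\in A^k$, and $x$ generates $A$.
\end{proof}

\begin{corollary}\label{noobstruction}
Let $k\geq2$ and suppose that every $A/\p A$ can be generated by $k$ elements. Suppose also that $\dim_K\Der(B,V)<k\dim_KV$ for every simple $B$-bimodule $V$ and, if $k=2$, that no simple quotient of $B$ has dimension $4$ over its center. Then $A$ can be generated by $k$ elements.
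\end{corollary}
\begin{proof}
By Nakayama's lemma every $A_\p$ has $k$ generators. Hence $U(B)$ is a non-empty open subset of $B^k$, and $B$ has $k$ generators. The remaining hypotheses say that $T$ is a point.
\end{proof}

For $k\geq3$ the variety $T$ is a product of groups $E_V^\times$, so the condition of Theorem~\ref{localglobal} is a condition on idele classes. For $k=2$ we also need to know which commutators occur. The next lemma is an effective form of the classical theory of spinor exceptions for ternary forms; compare \cite{ctx}.

\begin{lemma}\label{ternary}
Let $\OO$ be a maximal order in a quaternion algebra $C$ over a number field $L$. Given $a\in L^\times$, $w_1\in\OO$ and $m\geq1$, one can decide whether $w_1+m\OO$ contains an element of reduced trace $0$ and reduced norm $a$.
\end{lemma}
\begin{proof}
If $C$ is totally definite, this is a finite search. Assume that it is not. By the Hasse--Minkowski theorem we can decide whether $C$ contains an element $w_0$ of trace $0$ and norm $a$. We may assume that it does, and find one. Over $L$ and over each completion, the elements of trace $0$ and norm $a$ are the conjugates $gw_0g^{-1}$. Here $g$ is determined up to a unit of the quadratic algebra generated by $w_0$. Over $L_\q$, the reduced norms of these units are the elements $c$ with Hilbert symbol $(c,-a)_\q=1$.

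For a finite prime $\q$, let $H_\q$ be the open set of $g\in C_\q^\times$ with $gw_0g^{-1}\in w_1+m\OO_\q$, and put
\[\mathcal E_\q=\{(\Nrd g,-a)_\q:\ g\in H_\q\}\subseteq\{\pm1\}.\]
Suppose that $\q\nmid2m$, that $C$ splits at $\q$, and that $w_0\in\OO_\q^\times$. Then all integral solutions are $\OO_\q^\times$-conjugate to the same companion matrix, so $\mathcal E_\q=\{1\}$. The finitely many other sets $\mathcal E_\q$ can be computed, since the first order theory of $L_\q$ is decidable \cite{prq}. For an infinite place $\q$, put $\mathcal E_\q=\{\pm1\}$ if $\q$ is real, $C$ splits at $\q$ and $a>0$ at $\q$. Put $\mathcal E_\q=\{1\}$ otherwise.

We claim that a solution exists if and only if there are $\varepsilon_\q\in\mathcal E_\q$ with $\prod\varepsilon_\q=1$. Necessity is Hilbert reciprocity. Conversely, given such signs, there is $c\in L^\times$ with $(c,-a)_\q=\varepsilon_\q$ for all $\q$ \cite[71:19 and 71:19a]{om}. At a real place which ramifies in $C$ we have $a>0$, and so $c>0$. Thus $c=\Nrd g_0$ for some $g_0\in C^\times$. Each $H_\q$ contains an element of reduced norm $c$, and almost all $H_\q$ contain $\OO_\q^\times$. By strong approximation for $\SL_1(C)$, some $g\in g_0\SL_1(C)$ lies in every $H_\q$. Then $gw_0g^{-1}$ is a solution.
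\end{proof}

\begin{theorem}\label{algorithm}
There is an algorithm with the following specification. The input is a number field $K$, with ring of integers $R$, and an associative $R$-algebra $A$ given by a finite presentation as an $R$-module and a multiplication table. The output is $r(A,R)$ together with a generating set of that size.
\end{theorem}
\begin{proof}
Whether a given tuple generates $A$ can be checked by linear algebra over $\Z$. So it suffices to decide, for given $k\geq1$, whether $A$ has $k$ generators.

\smallskip
\emph{Step 1. A bound for the index map.}

Choose a $\Z$-basis of $A$ modulo torsion. It gives coordinates $\mathbf x$ on the $\Q$-space $B^k$. Multiply the monomials of degree less than $\dim_\Q B$ in a generic $k$-tuple by the members of an integral basis of $R$, and express the results in our basis. Let $\mu_1,\mu_2,\ldots\in\Z[\mathbf x]$ be the minors of size $\dim_\Q B$ of the resulting matrix. As in \cite[Section 2]{kmp1}, their common zeros form the complement of $U(B)$, viewed as a variety over $\Q$, and their values at a generating tuple of $\hat A$ generate the unit ideal of $\hat\Z$. If all $\mu_i$ vanish identically, then $A$ does not have $k$ generators. Otherwise $B$ has $k$ generators.

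We can now compute $\delta$. The radical, the simple factors of $S$ and of $S\otimes S^{\rm op}$, their maximal orders and their Schur indices are computable \cite{ir}. Once the Schur indices are known, the bimodules $V$ are found by searching for left ideals of the right dimension. The rest is linear algebra.

The variety $T$ is closed in the unit group of the semisimple algebra $H=Q\times\prod E_V\times\prod D$. Let $\OO$ be a maximal order in $H$, and let $\Nm$ be the algebra norm from $H$ to $\Q$. Multiply each component $\rho_D$ by $\Nrd(\omega)\Nrd(g^+)$, which makes it a polynomial, and then multiply $\delta$ by a suitable positive integer. These changes are automorphisms of $T$ which preserve $T^+$. So we may assume that $\delta$ is a polynomial in $\mathbf x$ with coefficients in $\OO$.

The polynomial $\Delta=\Nm\circ\,\delta\in\Z[\mathbf x]$ has no geometric zeros on $U(B)$. By the Nullstellensatz there are positive integers $c,e$ such that $c\mu_i^e\in\Delta\Z[\mathbf x]$ for all $i$, and we can find them by search. It follows that
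\begin{equation}\label{divides}
\Nm\delta(x)\text{ divides $c$ in $\hat\Z$ for every generating tuple $x$ of $\hat A$}.
\end{equation}

\smallskip
\emph{Step 2. The possible values.}

Let $\mathcal T$ be the set of $t\in T^+\cap\OO$ such that $\Nm t$ divides $c$. If $k=1$, we require in addition that $t=\delta(x)$ for some $x\in B$ whose image $s\in S$ is integral over $R$. By (\ref{divides}), $\mathcal T$ contains $\delta(x)$ for every generating tuple $x$ of $A$. We claim that the image of $\mathcal T$ in $\OO/m\OO$ can be computed for every $m\geq1$.

Let $k\geq2$. Prescribing the absolute norm of the coordinate in each simple factor of $H$, we write $\mathcal T$ as a finite union of product sets. So we may treat one simple factor at a time. Our set is then stable under the totally positive units of the center. This group has finite index in the full unit group, and we can compute generators for it. Modulo its action, the reduced norm of an element of our set lies in a computable finite list. In a factor $E_V$ or $D$, there are only finitely many integral elements of each reduced norm, and we can list them. In a factor of $Q$, Lemma~\ref{ternary} determines which residue classes contain a trace zero element of given reduced norm. It remains to let the units act on the residue classes found.

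Let $k=1$. The coordinates $\delta_V$ for which $V$ is a factor of $S$ are independent of each other and of the remaining coordinates, and they are treated as above. The remaining coordinates, if there are any, are linear functions of $s$ which vanish on $K$. The product of their absolute norms is a fixed multiple of the absolute norm of the discriminant of $s$. So after multiplying $s$ by a unit of $R$, we may assume that its discriminant lies in a computable finite list. Now we apply the theorem of Gy\H{o}ry, in the form given in \cite[Theorem 10.1.3]{eg}: the integral elements of given non-zero discriminant in a finite \'etale $K$-algebra form finitely many classes modulo $R$, and representatives can be computed. Hence these coordinates range over finitely many computable $R^\times$-orbits. This proves the claim.

\smallskip
\emph{Step 3. A finite obstruction.}

Consider the following condition, which is decidable by Step 2:
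\begin{enumerate}
\item[$(*_m)$] some $x\in A^k$ generates $A/mA$ and satisfies $\delta(x)\in\mathcal T+m\OO$.
\end{enumerate}
If $A$ has $k$ generators, then $(*_m)$ holds for all $m$. Conversely, suppose that $(*_m)$ holds for all $m$. The tuples in $\hat A^k$ whose residues modulo $m!$ witness $(*_{m!})$ form a decreasing sequence of non-empty compact sets. Let $\hat x$ lie in their intersection. By Nakayama's lemma $\hat x$ generates $\hat A$. Moreover $\hat t=\delta(\hat x)$ is the limit in $\hat\OO$ of a sequence $t_m\in\mathcal T$.

By (\ref{divides}) and the definition of $\mathcal T$, the inverses $\hat t^{-1}$ and $t_m^{-1}$ lie in $c^{-1}\hat\OO$. Hence
\[t_m^{-1}-\hat t^{-1}=t_m^{-1}(\hat t-t_m)\hat t^{-1}\longrightarrow0,\]
and so $t_m\to\hat t$ in $T(\A)$. The generating tuples of $\hat A$ have open image in $U(B)(\A)$. By Proposition~\ref{fibration} and (S3), their image in $T(\A)$ is open too. It contains $\hat t$, so it contains some $t_m\in T^+$. By Theorem~\ref{localglobal}, the algebra $A$ has $k$ generators.

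We now search simultaneously for a generating $k$-tuple of $A$ and for an $m$ such that $(*_m)$ fails. Exactly one of the two searches ends.
\end{proof}

The proof gives no bound on the running time. The following example illustrates Proposition~\ref{exceptional} and shows that the components $\rho_D$ cannot be replaced by their reduced norms.

\begin{example}\label{eleven}
Let $D$ be the rational quaternion algebra with $i^2=-1$, $j^2=-11$ and $ij=-ji$. The elements $i$ and $(1+j)/2$ generate a maximal order $\OO$, which has class number $2$. For a non-zero fractional left ideal $I$ and a fractional right ideal $I'$, possibly zero, consider the ring
\[A(I,I')=\begin{pmatrix}\OO&I\\I'&\Z\end{pmatrix},\]
in which products of two off-diagonal entries are defined to be zero. Take $R=\Z$ and $k=2$. The critical bimodules are $D^+$ and, if $I'\neq0$, also $D^-$. The ring $A(\OO,\OO)$, and hence its quotient $A(\OO,0)$, is generated by
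\[x_1=\begin{pmatrix}i&0\\0&0\end{pmatrix},\qquad x_2=\begin{pmatrix}(1+j)/2&1\\1&0\end{pmatrix},\]
because the idempotent $x_1^4$ separates the entries of $x_2$.

After multiplying $I$ on the right by an element of $D^\times$, we have $I_p=\OO_p\lambda_p$ with $\Nrd\lambda_p=1$ for every prime $p$. The resulting isomorphisms $A(\OO,0)_p\to A(I,0)_p$ preserve the commutator and $\delta_{D^+}$. By Theorem~\ref{localglobal}, the ring $A(I,0)$ has two generators for every $I$.

In the same way, for $I'\neq0$ suitably scaled, each completion of $A(\OO,I')$ has a generating pair at which the commutator, $\delta_{D^+}$ and $\delta_{D^-}$ take the same values as at $(x_1,x_2)$. Nevertheless, $A(\OO,I')$ needs three generators if $I'$ is not principal. Indeed, suppose that two elements generate $A(I,I')$. Subtracting integers, we may assume that their lower right entries vanish. Their upper left entries $\xi,\eta$ generate $\OO$. Their top rows generate the left $\OO$-module $\OO\oplus I$, so they form a basis of it. Similarly, their first columns form a basis of the right module $\OO\oplus I'$. Hence
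\[I\cong\{(a,b)\in\OO^2:a\xi+b\eta=0\},\qquad I'\cong\{(a,b)\in\OO^2:\xi a+\eta b=0\}.\]
With $\omega=\xi\eta-\eta\xi$, the anti-automorphism $a\mapsto\omega^{-1}\bar a\omega$ fixes $\xi$ and $\eta$. So it preserves $\OO$ and exchanges these two modules. In particular, if $I=\OO$, then $I'$ is principal.
\end{example}

\section{Non-associative rings and larger base rings}
We end by showing that Theorem~\ref{algorithm} needs both associativity and a restriction on the base ring. We use the negative solution of Hilbert's tenth problem \cite{mat} in the following form: there is $f\in\Z[c,x_1,\ldots,x_m]$ such that the set of integers $c$ for which $f(c,x)=0$ has a solution $x\in\Z^m$ is undecidable.

\begin{theorem}\label{nonass}
There is an $n$ such that no algorithm decides whether the non-associative ring defined by a given bilinear product on $\Z^n$ can be generated by one element. The same holds for non-associative rings with identity.
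\end{theorem}
\begin{proof}
Fix $d\geq3$ larger than the degree of $f$. Given $c$, let $f^*(x_0,\ldots,x_m)$ be the form of degree $d-1$ which homogenizes $f(c,x)$, and put $F=x_0(x_0^{d-1}+3f^*)$. For $x\in X=\Z^{m+1}$ we have $F(x)=\pm1$ if and only if $x_0=\pm1$ and $f^*(x)=0$. So it is undecidable whether $F$ represents $\pm1$. Choose a linear form $\Phi$ on $X^{\otimes d}$ with $\Phi(x^{\otimes d})=F(x)$. Let
\[A=X\oplus X^{\otimes2}\oplus\cdots\oplus X^{\otimes(d-1)}\oplus\Z e_1\oplus\cdots\oplus\Z e_M,\]
where $M$ is so large that $\binom M2$ is at least the rank of $A$. Define an alternating bilinear bracket on $A$ as follows. For $x\in X$ put
\begin{align*}
[x,y]&=x\otimes y&&\text{for }y\in X^{\otimes i},\ 2\leq i\leq d-2,\\
[x,y]&=\Phi(x\otimes y)e_1&&\text{for }y\in X^{\otimes(d-1)},\\
[x,e_i]&=x_0e_{i+1}&&\text{for }i<M.
\end{align*}
Let the brackets $[e_i,e_j]$ with $i<j$ run through a basis of $A$, and let all brackets between summands not determined by these rules be zero. Let $p:A\to X$ be the projection, and define the product by
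\[ab=p(a)\otimes p(b)+[a,b].\]

Let $a\in A$ and $x=p(a)$. Then $aa=x^{\otimes2}$. Repeated left multiplication by $a$ produces the higher powers $x^{\otimes i}$ with $i\leq d-1$, and then $F(x)e_1$. Right multiplication of these powers by $a$ only changes the sign of the result, and the product of two of them is zero. So if a prime $\ell$ divides $F(x)$, the elements $a,x^{\otimes2},\ldots,x^{\otimes(d-1)}$ span a subring of $A/\ell A$. It is proper, since its projection to $X/\ell X$ has dimension at most $1$. Thus $a$ does not generate $A$ unless $F(x)=\pm1$.

Conversely, if $F(x)=\pm1$, then the subring generated by $x$ contains $e_1$. Since $x_0=\pm1$, it contains all the $e_i$, and hence it is $A$. This proves the first statement. The second follows by adjoining an identity, which does not change the number of generators.
\end{proof}

For orders in \'etale algebras, Evertse and Gy\H{o}ry \cite[Chapter 10]{eg} have extended the effective theory of discriminant equations to integrally closed finitely generated domains of characteristic zero. The next theorem shows that the question of generation by one element is undecidable for arbitrary finite algebras over such rings. The idea of reading quadratic equations from second order expansions of monomials is taken from Dong \cite{dong}.

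\begin{theorem}\label{base}
There is an $n$ such that, for $R=\Z[t_1,\ldots,t_n]$, no algorithm decides for given ideals $I_1,I_2,I_3$ whether the $R$-algebra $R/I_1\times R/I_2\times R/I_3$ can be generated by one element.
\end{theorem}
\begin{proof}
Introduce new variables to turn $f=0$ into a system of equations of degree at most $2$, homogenize with a variable $a_0$, and add the equation $a_0^2=1$. In this way we obtain a tuple of quadratic forms $q:\Z^u\to\Z^v$ whose image is undecidable. Let
\[\Lambda=\Z[\tfrac12]\oplus\Z[\tfrac12]^u\oplus\Z[\tfrac12]^v\]
be the commutative ring, graded in degrees $0,1,2$, in which $a^2=q(a)$ for $a$ of degree $1$. Put $\exp(a)=1+a+a^2/2$. Given $c\in\Z^v$, consider the finitely generated groups of units
\[G_1=G_2=\pm\exp(\Z^u),\qquad G_3=\pm(2+c)^\Z.\]
Comparing terms of degree $0$, we see that a relation $g_1+g_2+g_3=0$ with $g_l\in G_l$ must be, up to sign, $\exp(a)+\exp(b)=2+c$. This says that $b=-a$ and $q(a)=c$. So it is undecidable whether such a relation exists.

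Fix a polynomial ring $P$ over $\Z$ which maps onto $\Lambda$. Let $R_l$ be a Laurent polynomial ring over $P$, and map its variables to generators of $\exp(\Z^u)$ if $l=1,2$, and to $2+c$ if $l=3$. Then $R_l\to\Lambda$ is onto, and the image of $R_l^\times$ is $G_l$. Let $R'\subseteq R_1\times R_2\times R_3$ be the ring of triples whose three images in $\Lambda$ agree. It is generated by lifts of ring generators of each $R_l$, together with ideal generators of the three kernels of $R_l\to\Lambda$. The number of these elements is bounded independently of $c$. So we have a surjection $R\to R'$ with $n$ fixed.

Whenever $\{i,j,l\}=\{1,2,3\}$, let $I_l$ be the kernel of $R\to R_i\times R_j$. Generators of $I_l$ can be computed by elimination, and $R/(I_i+I_j)=R_l$. Reducing modulo the maximal ideals of $R$, we see that $(s_1,s_2,s_3)$ generates $\prod R/I_l$ if and only if
\[s_2-s_3\in R_1^\times,\qquad s_3-s_1\in R_2^\times,\qquad s_1-s_2\in R_3^\times.\]
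In that case the images of these three units in $\Lambda$ give a relation $g_1+g_2+g_3=0$.

Conversely, given such a relation, lift each $g_l$ to a unit $u_l$ of $R_l$. Taking indices modulo $3$, choose $\lambda_l\in\Lambda$ with $\lambda_{l+1}-\lambda_{l+2}=g_l$. In each $R_l$ choose lifts of $\lambda_{l+1}$ and $\lambda_{l+2}$ with difference $u_l$. The two lifts of $\lambda_l$ so obtained define an element $s_l$ of $R/I_l=R_{l+1}\times_\Lambda R_{l+2}$, and $(s_1,s_2,s_3)$ is a generator.
\end{proof}

\begin{question}
Is the smallest number of generators computable for Lie rings, or for Jordan rings, with finitely generated additive group? Is it computable for finite associative algebras over $\Z[t]$?
\end{question}

\end{document}
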